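\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\con}{\mathrm{con}}

\begin{document}

\noindent{\Large\bfseries A crossing lemma for graphs with an excluded minor}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We give lower and upper bounds on the number of intersections that occur when a complete graph is routed in a graph with no $K_h$ minor. They match up to a power of $\log\log h$. We prove that if a random path in such a graph has independent, identically distributed endpoints, then two independent copies of it meet with probability $\Omega\big(\frac{\log^2 h}{h^2(\log\log h)^6}\big)$. Earlier bounds were of order $1/h^2$. Thus the squared logarithm that Hubard, de Mesmay and Parlier found on surfaces, using hyperbolic geometry, is essentially forced by the exclusion of a minor alone. As an application, every vertex-transitive graph with $N$ vertices and logarithmic diameter has a complete minor of order $\Omega(\sqrt N/(\log\log N)^3)$, whether or not it is an expander.

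\section{Introduction}

The crossing lemma~\cite{ACNS,Leighton83} says that a dense graph cannot be drawn in the plane without many crossings. Handles make room for edges, and Shahrokhi, Sz\'ekely and Vrt'o~\cite{SSV} conjectured that on the surface of genus $g$ the crossing number of $K_n$ drops to order $n^4/g$. Hubard, de Mesmay and Parlier~\cite{HMP} showed that for large $n$ the correct order is $n^4\log^2 g/g$. They use a circle packing to turn a drawing into a hyperbolic surface, and the logarithm is the typical length of an edge there.

Placing a vertex at every crossing turns a drawing of $K_n$ into a system of paths in a graph of genus at most $g$. Such a graph has no $K_h$ minor for some $h$ of order $\sqrt g$. One can therefore ask the same question with the surface replaced by an arbitrary graph without a $K_h$ minor. This is the setting of Biswal, Lee and Rao~\cite{BLR} and of Kelner, Lee, Price and Teng~\cite{KLPT}, who deduce bounds on separators and eigenvalues from lower bounds on the number of intersections. The bound of~\cite{BLR} for $K_n$ is $\Omega(n^4/(h^2\log h))$. The best one we know of is $\Omega(n^4/h^2)$, see Kolbe and Spalding-Jamieson~\cite[Lemma~3.14]{KS}. It corresponds to the bound $n^4/g$ on surfaces. There is no circle packing for such a host, so the method of~\cite{HMP} does not say whether the logarithm survives.

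\subsection{Lower bounds: a crossing lemma for excluded minors}

A \emph{routing} in a graph $G$ is a random path $P$ whose two endpoints are independent and have the same law. Its \emph{intersection probability} $\rho(P)$ is the probability that two independent copies of $P$ have a common vertex. Our main result is the following.

\begin{theorem}\label{main}
There is a constant $c>0$ such that for every $h\ge16$, every routing $P$ in a graph with no $K_h$ minor satisfies
\[
\rho(P)\ \ge\ c\,\frac{\log^2h}{h^2(\log\log h)^6}.
\]
\end{theorem}

No assumption is made on the size of the graph, on its degrees or on the lengths of the paths. Two paths are counted once, however often they meet. Counting with multiplicity gives the first of the two statements below, and the second is its dual. For weights $w\colon V(G)\to[0,\infty)$, let $d_w(a,b)$ be the least total weight of the vertices of a path from $a$ to $b$.

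\begin{corollary}\label{congestion}
There is $c>0$ such that the following holds for every $h\ge16$ and every connected graph $G$ with no $K_h$ minor.
\begin{enumerate}[label=(\alph*),nosep]
\item Send a unit flow between every two of $n\ge2$ given vertices, and let $\con(v)$ be the total flow on the paths that contain $v$. Then
\[\sum_v\con(v)^2\ge c\,n^4\frac{\log^2h}{h^2(\log\log h)^6}.\]
\item For every probability measure $\mu$ on $V(G)$ there are weights $w$ with $\sum_v w(v)^2\le1$ such that, for independent $a,b$ of law $\mu$,
\[\E\,d_w(a,b)\ge c\,\frac{\log h}{h(\log\log h)^3}.\]
\end{enumerate}
\end{corollary}

Part (b) plays the role of the hyperbolic metric in~\cite{HMP}. After scaling, it gives a metric of area $h^2$ in which the average distance is nearly $\log h$. On surfaces, Theorem~\ref{main} also counts crossing \emph{pairs} of edges, whereas the circle packing argument counts crossing points.

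\begin{corollary}\label{pairs}
For $g$ large and $n\ge g$, every drawing of $K_n$ on the closed orientable surface of genus $g$ has $\Omega\big(n^4\frac{\log^2g}{g(\log\log g)^6}\big)$ pairs of independent edges that cross.
\end{corollary}

\begin{remark}
The rounding procedures of~\cite{BLR} turn weights as in Corollary~\ref{congestion}(b) into separators and eigenvalue bounds. They lose a factor equal to the padding parameter, which is $O(\log h)$ by a theorem of Conroy and Filtser~\cite{CF}. For graphs on $N$ vertices this has given separators of size $O(h\log h\sqrt N)$, the ``flow barrier'' of Le~\cite{Le}. With Corollary~\ref{congestion} the two logarithms cancel. The same procedures then give separators of size $O(h(\log\log h)^3\sqrt N)$ and, in maximum degree $\Delta$, a second Laplacian eigenvalue of $O(\Delta h^2(\log\log h)^6/N)$. The optimal separator bound $O(h\sqrt N)$, conjectured by Alon, Seymour and Thomas~\cite{AST}, was recently proved in a different way by Conroy, Le and Spalding-Jamieson~\cite{CLS}. It only forces some vertex to lie on a routing with uniform endpoints with probability $\Omega(1/(h\sqrt N))$. Theorem~\ref{main} raises this by a factor of nearly $\log h$.
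\end{remark}

\begin{remark}
We expect Theorem~\ref{main} to hold without the factor $(\log\log h)^6$, but we have not been able to remove it. Because of this factor, the theorem recovers the results of~\cite{HMP} for complete graphs, and of~\cite{CLS}, only up to iterated logarithms.
\end{remark}

\subsection{Upper bounds: graphs of small diameter}

The numerator in Theorem~\ref{main} cannot be increased.

\begin{proposition}\label{upper}
For every $h\ge16$ there is a graph with no $K_h$ minor that has a routing with intersection probability $O(\log^2h/h^2)$.
\end{proposition}

The examples are sparse graphs of logarithmic diameter. Read in the other direction, Theorem~\ref{main} finds large complete minors in graphs of this kind. Bounded-degree expanders on $N$ vertices are known to have complete minors of order $\Omega(\sqrt N)$, see Krivelevich and Nenadov~\cite{KN}. For symmetric graphs, small diameter turns out to be nearly as good as expansion.

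\begin{corollary}\label{transitive}
For every $C$ there is $c>0$ such that every large enough vertex-transitive graph with $N$ vertices and diameter at most $C\log N$ has a complete minor of order at least $c\sqrt N/(\log\log N)^3$.
\end{corollary}

In bounded degree, counting edges gives the upper bound $O(\sqrt N)$. The corollary applies, for instance, to wrapped butterflies. These have separators of size $O(N/\log N)$, so the separator theorem applied to them only certifies a complete minor of order $\sqrt N/\log N$.

Here is the idea of the proof of Theorem~\ref{main}. Suppose that $\rho(P)\le\delta$. We grow almost $h^2$ disjoint connected clusters by sampling paths. Whenever a sampled path runs between two clusters that are not yet linked, we add that stretch to one of them. A network set aside in advance can merge the clusters in any way we like, so the absence of a $K_h$ minor limits the number of links to roughly $h^2$. It follows that a typical path can be imitated by roughly $h\sqrt\delta$ steps in an auxiliary graph on the clusters. This graph has small degrees, so it takes nearly $\log h$ steps to join two random clusters. Hence $h\sqrt\delta$ is at least about $\log h$.

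Several ingredients come from earlier work. Rounding a flow to a minor goes back to~\cite{BLR}, and we use it in the form of the almost-embeddings of Korhonen and Lokshtanov~\cite{KL}. Joining most pairs of branch sets at random and the rest through a reserve is a familiar plan, as in~\cite{FKO}. Lemma~\ref{gaps} is in the spirit of the random sampling method of Clarkson and Shor~\cite{CS}. The final count replaces the estimate on the growth of hyperbolic balls in~\cite{HMP}.

\section{Preliminaries}

Graphs are finite and simple, and logarithms are natural. A path may consist of a single vertex. We identify a path with its vertex set when convenient, and write $\sigma^\circ$ for the set of interior vertices of a path $\sigma$. A set of vertices is \emph{connected} if it induces a connected subgraph. Two disjoint sets are \emph{adjacent} if an edge joins them. We write $[k]=\{1,\dots,k\}$.

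For a routing $P$, we denote by $\mu$ the law of its endpoints and by $P_{ab}$ the path $P$ conditioned to run from $a$ to $b$. We will use three standard results.

\medskip
\noindent\emph{The Bene\v s network} \cite[Section~3.2]{Leighton92}. If $q\ge2$ is a power of two, there is a graph with $O(q\log q)$ edges and maximum degree at most $4$, with $q$ \emph{inputs} and $q$ \emph{outputs}, all distinct and of degree $2$, that has the following property. For every permutation $\pi$ of $[q]$ there are vertex-disjoint paths joining input $i$ to output $\pi(i)$, for $i\in[q]$.

\medskip
\noindent\emph{Janson's inequality} \cite[Chapter~8]{AS}. Choose a random subset of a finite set by including its elements independently. Let $X$ count the members of a given family of sets that it contains. Let $\Theta$ be the sum, over ordered pairs of distinct intersecting members, of the probability that it contains both. Then $\Pr(X=0)\le\exp(-\E X+\Theta/2)$.

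\medskip
\noindent\emph{The local lemma}, with the bound on conditional probabilities recorded in~\cite{HSS}. Consider finitely many \emph{bad} events determined by independent random variables. Suppose that each has probability at most $x(1-x)^d$, where $0<x<1$, and shares variables with at most $d$ others. Then with positive probability no bad event occurs. Moreover, conditioning on this multiplies by at most $(1-x)^{-d}$ the probability of any event that shares variables with at most $d$ bad events.

\section{The lower bound}

A graph with no $K_h$ minor has no larger complete minor, so after decreasing $c$ it is enough to prove Theorem~\ref{main} for large $h$. Throughout this section $h$ is large, and $o(1)$ refers to $h\to\infty$, uniformly in all other data. Put
\[
L=\log h,\qquad \lambda=\log L,\qquad K=6\lambda,\qquad \delta=10^{-16}\frac{L^2}{h^2\lambda^6},
\]
and let $k$ be the power of two with $h^2/L^4\le k<2h^2/L^4$. We assume that $G$ has no $K_h$ minor and has a routing $P$ with $\rho(P)\le\delta$, and we derive a contradiction.

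We begin with the network that will merge the clusters. Take the Bene\v s network with $2k$ inputs. Add vertices $x_1,\dots,x_{2k}$, called \emph{ports}, and join $x_i$ to input $i$ and to output $i$. Finally, add a perfect matching on $x_{k+1},\dots,x_{2k}$, whose $k/2$ edges we call \emph{spare}. Call the resulting graph $F$. For a graph $H$ on $[k]$, let $F+H$ be obtained from $F$ by adding the edge $x_ix_j$ for every edge $ij$ of $H$.

\begin{lemma}\label{colouring}
If $H$ has at least $16h^2\lambda$ edges whose two ends have degree at most $h/2$, then $F+H$ has a $K_h$ minor.
\end{lemma}

\begin{proof}
Among these edges choose a bipartite graph with $M\ge 8h^2\lambda$ edges, and call its sides left and right. Colour the elements of $[k]$ independently and uniformly with $h$ colours. Fix two colours, and let $X$ count the chosen edges whose left end has the first colour and whose right end has the second. Then $\E X=M/h^2\ge8\lambda$. Every chosen edge meets at most $h$ others, so in Janson's inequality $\Theta\le Mh/h^3=\E X$. Hence $\Pr(X=0)\le e^{-4\lambda}=L^{-4}$. There is therefore a colouring in which at most $\binom h2L^{-4}\le k/2$ pairs of colours fail to appear on an edge of $H$.

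Colour $x_1,\dots,x_k$ accordingly. Put each missing pair of colours on the two ends of its own spare edge, and colour the remaining ports arbitrarily. Now every pair of colours appears on an edge between two ports. Let $\pi$ be a permutation of $[2k]$ whose cycles are the colour classes, and route $\pi$ in the Bene\v s network. For each colour, take the ports of that colour together with the paths that start at their inputs. These $h$ sets are disjoint, connected and pairwise adjacent.
\end{proof}

Next we embed $F$ in $G$, together with a supply of paths between its first $k$ ports.

\begin{lemma}\label{setup}
There are disjoint sets $R_1,\dots,R_k,Z\subseteq V(G)$, with each $R_i$ connected, and a probability distribution $\bP$ on finitely many \emph{test paths}, with the following properties. Each test path $\gamma$ has a label $(I,J)\in[k]^2$ and runs from $R_I$ to $R_J$.
\begin{enumerate}[label=(\alph*),nosep]
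\item Let $A_1,\dots,A_k$ be disjoint connected sets with $R_i\subseteq A_i$ and $A_i\cap Z=\emptyset$. Let $H$ be a graph on $[k]$ such that $A_i$ and $A_j$ are adjacent for every edge $ij$. Then $F+H$ is a minor of $G$.
\item The label $(I,J)$ is uniformly distributed on $[k]^2$.
\item Two independent test paths meet with probability at most $10^4\delta$.
\item With probability at least $9/10$, we have $I\neq J$ and $\gamma$ avoids $Z$ and every $R_i$ with $i\notin\{I,J\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\lfloor 1/(200\delta k)\rfloor$. Since $\delta k=o(1)$, we have $kr\ge1/(400\delta)$. Form a graph $\Gamma$ from $F$ by subdividing every edge twice, and by attaching to each of $x_1,\dots,x_k$ a pendant path with $r$ new vertices, its \emph{tail}. The graph $\Gamma$ has maximum degree at most $4$. It has $m=kr+O(k\log k)$ edges, so $m\delta\le 1/200+o(1)\le1/100$.

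Map the vertices $u$ of $\Gamma$ to independent vertices $\varphi(u)$ of law $\mu$. Orient the edges of $\Gamma$ arbitrarily. For each edge $e=uv$, use one further independent random variable to draw a path $Q_e$ with the law of $P_{\varphi(u)\varphi(v)}$. For two edges $e,f$ with no common end, declare the event $Q_e\cap Q_f\ne\emptyset$ to be bad. Here $Q_e$ and $Q_f$ are independent copies of $P$, so this event has probability at most $\delta$.

Each bad event depends on six variables, and each variable affects at most $4m$ bad events. As $(1-2\delta)^{24m}\ge1/2$, the local lemma applies with $x=2\delta$ and $d=24m$. We condition on the absence of bad events. This at most doubles the probability of any event that depends on at most six of our variables and on additional independent randomness.

For $x\in V(F)$, let $B_x$ be the union of the paths $Q_e$ over the edges $e$ of $\Gamma$ that contain $x$ or a vertex of its tail. The sets $B_x$ are connected and pairwise disjoint. For an edge $xy$ of $F$, the path of the middle edge of its subdivision meets $B_x$ and $B_y$. It avoids all other sets $B_z$ and all other middle paths, and it contains a subpath from $B_x$ to $B_y$ whose interior avoids both. Set $R_i=B_{x_i}$ for $i\in[k]$, and $Z=\bigcup_eQ_e\setminus\bigcup_iR_i$. The remaining sets $B_x$ and the interiors of these subpaths all lie in $Z$. This proves (a).

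To draw a test path, pick two independent uniform vertices $u,u'$ among the $kr$ tail vertices. Let $I,J$ be the indices of their tails, and draw $\gamma$ with the law of $P_{\varphi(u)\varphi(u')}$. Then (b) holds.

It remains to average (c) and (d) over the choice of $\varphi$ and of the $Q_e$. For two test paths, the four tail vertices fail to be distinct with probability at most $6/(kr)\le2400\delta$. When they are distinct, the paths meet with probability at most $2\delta$. So the probability in (c) has mean at most $2402\delta$. Similarly, when $I\ne J$ and $e$ contains neither $u$ nor $u'$, the path $\gamma$ meets $Q_e$ with probability at most $2\delta$. If it meets no such $Q_e$, it avoids $Z$ and the sets $R_i$ with $i\notin\{I,J\}$. So the probability that the event in (d) fails has mean at most $1/k+2m\delta\le1/40$. By Markov's inequality, some choice satisfies both (c) and (d).
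\end{proof}

\subsection*{Growing the clusters}

Fix the objects given by Lemma~\ref{setup}. We define a random process indexed by the integers $t$ from $k$ to $t_1=\lfloor L^5\rfloor k$. Note that
\begin{equation}\label{harmonic}
\sum_{t=k}^{t_1-1}\frac1t\le6\lambda,\qquad t_1-k\ge \frac{h^2L}2 .
\end{equation}
The state of the process consists of:
\begin{itemize}[nosep]
\item disjoint connected \emph{clusters} $A_1,\dots,A_k$, with $R_i\subseteq A_i$ and $A_i\cap Z=\emptyset$;
\item graphs $H\subseteq H^+$ on $[k]$, such that $A_i$ and $A_j$ are adjacent whenever $ij$ is an edge of $H$;
\item a set of \emph{live} test paths, each equipped with a route.
\end{itemize}
A \emph{route} of $\gamma$ is a sequence $I=i_0,i_1,\dots,i_\ell=J$ of distinct indices. A step $(i_{p-1},i_p)$ is \emph{closed} if it is an edge of $H^+$, and \emph{open} otherwise. Every open step comes with a \emph{gap}: a subpath of $\gamma$ that starts in $A_{i_{p-1}}$, ends in $A_{i_p}$, and whose interior avoids all the clusters. The gaps appear along $\gamma$ in the order of their steps, and their interiors are disjoint. An interior may be empty.

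Let $U(\gamma)$ be the union of the interiors of the gaps of $\gamma$, with $U(\gamma)=\emptyset$ if $\gamma$ is not live. For $Y\subseteq V(G)$, put
\[
a(Y)=\bP\big(U(\gamma)\cap Y\ne\emptyset\big).
\]
We write $a_t$ for this function at time $t$.

At time $k$, we have $A_i=R_i$, and $H$ and $H^+$ have no edges. A test path is live if it satisfies the event in Lemma~\ref{setup}(d) and a random test path meets it with probability at most $1/k$. By Lemma~\ref{setup}(c) and $\delta k=o(1)$, the live paths have measure at least $9/10-o(1)$. The route of a live path is the single step $(I,J)$. Its gap runs from the last vertex of $\gamma$ in $R_I$ to the next vertex in $R_J$.

We pass from time $t$ to time $t+1$ in three stages.

\begin{enumerate}
\item \emph{Absorbing.} Draw a fresh test path $\gamma^*$ from $\bP$. Let $S=U(\gamma^*)$, and let $T$ be the set of indices that occur in its open steps. Both are empty if $\gamma^*$ is not live. For each open step $(i,j)$ of $\gamma^*$, add the interior of its gap to $A_i$ and add the edge $ij$ to $H$. Then join any two elements of $T$ in $H^+$.

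\item \emph{Rerouting.} Let $\gamma$ be a live path with $U(\gamma)\cap S\neq\emptyset$, and let $y,y'$ be the first and last vertices of this set along $\gamma$. They now lie in clusters $A_j$ and $A_{j'}$ with $j,j'\in T$. Say that $y$ is in the gap of $(i_{p-1},i_p)$ and $y'$ is in the gap of $(i_{q-1},i_q)$, where $p\le q$. Replace the part $i_{p-1},\dots,i_q$ of the route by
\[i_{p-1},\ j,\ j',\ i_q.\]
The first new step receives the part of the old gap up to $y$, and the last one the part of the old gap from $y'$ on. The middle step is an edge of $H^+$ unless $j=j'$. While some index is repeated, delete the steps between its two occurrences. Finally, in all routes, forget the gaps of the steps that are now closed.

\item \emph{Discarding.} Compute $a$ in the resulting state. Then discard, for good, every live path whose route has more than $L$ steps or has a gap $\sigma$ with $a(\sigma^\circ)>K/(t+1)$.
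\end{enumerate}

Live paths avoid $Z$, and after rerouting no gap has an interior vertex in $S$. So the new state has the required form. We record four facts that follow directly from the rules.

\begin{enumerate}[label=(F\arabic*),nosep]
\item The sets $U(\gamma)$ only shrink, so $a(Y)$ never increases. Given the state at time $t$, the set $S$ meets $Y$ with probability $a_t(Y)$.
\item A gap whose interior avoids $S$ is kept or disappears. A gap whose interior meets $S$ leaves at most two gaps: its part up to the first vertex of $S$, and its part from the last vertex of $S$ on. No other gaps appear.
\item A route changes only when $S$ meets $U(\gamma)$, and it then gains at most two steps.
\item A path that is live at time $t$ has at most $L$ steps, and each of its gaps satisfies $a_t(\sigma^\circ)\le K/t$.
\end{enumerate}

The first estimate says that the bound $K/t$ is rarely violated.

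\begin{lemma}\label{gaps}
A fixed test path that is live at time $k$ is discarded because of a gap with $a(\sigma^\circ)>K/(t+1)$ with probability at most $1/L$.
\end{lemma}

\begin{proof}
Let $\Psi_t=\sum_\sigma\exp(t\,a(\sigma^\circ)/2)$, summed over the gaps of the path and evaluated just before the discarding stage that leads to time $t$. At time $k$ we use the initial state, so $\Psi_k\le e^{1/2}$. Once the path is discarded, we keep $\Psi$ constant.

Condition on the state at time $t$, with the path live. Consider a gap $\sigma$ with interior vertices $v_1,\dots,v_s$, in this order. Put $\alpha=a_t(\sigma^\circ)$ and $\theta=(t+1)/2$. Let $f_i$ be the probability that $v_i$ is the first vertex of $\sigma^\circ$ in $S$. By (F1) we have $a_t(\{v_1,\dots,v_{i-1}\})=f_1+\dots+f_{i-1}$, and the sum of all the $f_i$ is $\alpha$. So the part of $\sigma$ up to the first vertex of $S$ contributes to $\E\Psi_{t+1}$ at most
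\[
\sum_if_i\,e^{\theta(f_1+\dots+f_{i-1})}\le\int_0^\alpha e^{\theta z}\,dz\le\frac{e^{\theta\alpha}}\theta .
\]
The same bound holds for the part from the last vertex of $S$ on. By (F2), the total contribution of $\sigma$ is at most
\[
e^{\theta\alpha}\Big(1-\alpha+\frac2\theta\Big)\le e^{t\alpha/2}\exp\Big(-\frac\alpha2+\frac4t\Big).
\]
If $t\alpha\ge8$, this is at most $e^{t\alpha/2}$. Otherwise it is at most $e^{t\alpha/2}+e^4(e^{4/t}-1)\le e^{t\alpha/2}+300/t$. There are at most $L$ gaps, and discarding can only decrease $a$. Hence the conditional expectation of $\Psi_{t+1}$ is at most $\Psi_t+300L/t$. By \eqref{harmonic},
\[\E\Psi_{t_1}\le e^{1/2}+1800L\lambda\le L^2.\]
If the path is discarded for the stated reason, then $\Psi_{t_1}\ge e^{K/2}=L^3$. Markov's inequality concludes the proof.
\end{proof}

From now on, $\gamma$ denotes a random test path that is independent of the process, and probabilities refer to both sources of randomness. Let $\deg^+(i)$ be the degree of $i$ in $H^+$ at time $t_1$, and put $D=e^{110\lambda^2}$.

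\begin{lemma}\label{degrees}
At time $t_1$ we have $\E|E(H)|\le17h^2\lambda$. Moreover, the probability that $\gamma$ is live and its route contains an index $i$ with $\deg^+(i)>D$ is $o(1)$.
\end{lemma}

\begin{proof}
Give each index a weight $W_i$, equal to $K/k$ at time $k$. Increase it by $K/t$ whenever $i\in T$ in the transition from $t$ to $t+1$. We claim that at all times
\begin{equation}\label{weight}
\bP(\gamma\text{ is live and its route contains }i)\le W_i .
\end{equation}
At time $k$ the left side is at most $2/k$. In a transition, $A_i$ absorbs the interior of at most one gap $\sigma$ of $\gamma^*$, and only if $i\in T$. A route can acquire the index $i$ only if $U(\gamma)$ meets $\sigma^\circ$. By (F4), the paths for which this happens have measure at most $K/t$. This proves \eqref{weight}.

Applying \eqref{weight} to $\gamma^*$, we see that $i\in T$ with conditional probability at most $W_i$. Since $W_i\ge K/t$, the conditional expectation of the next value of $W_i^2$ is at most
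\[
W_i^2+W_i\Big(2W_i\frac Kt+\frac{K^2}{t^2}\Big)\le W_i^2\Big(1+\frac{3K}t\Big).
\]
By \eqref{harmonic}, the final weights satisfy $\E W_i^2\le(K/k)^2e^{108\lambda^2}$.

Each time that $i\in T$, the degree of $i$ in $H^+$ grows by at most $L$, while $W_i$ grows by at least $K/t_1$. Thus $\deg^+(i)\le Lt_1W_i/K\le L^6kW_i/K$, and
\[
\E\sum_iW_i\deg^+(i)\le KL^6e^{108\lambda^2}=o(D),\qquad
\E\sum_i\deg^+(i)^2\le kL^{12}e^{108\lambda^2}=h^{2+o(1)} .
\]
The first bound and \eqref{weight} give the second assertion of the lemma.

By Lemma~\ref{setup}(a), the graph $F+H$ is a minor of $G$, so it has no $K_h$ minor. By Lemma~\ref{colouring}, fewer than $16h^2\lambda$ edges of $H$ have both ends of degree at most $h/2$. The number of other edges is at most $\frac2h\sum_i\deg^+(i)^2$, which has expectation $h^{1+o(1)}$. This gives the first assertion.
\end{proof}

Let $\ell(\gamma)$ be one plus twice the number of transitions in which $S$ meets $U(\gamma)$. By (F3), the route of $\gamma$ never has more than $\ell(\gamma)$ steps. Put $\ell_0=L/(110\lambda^2)$, so that $D^{\ell_0}=h$.

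\begin{lemma}\label{length}
The probability that $\gamma$ is live and has an open step at time $t_1$ is $o(1)$. Moreover, $\E\,\ell(\gamma)\le\ell_0/10$.
\end{lemma}

\begin{proof}
Let $N_t$ be the expected number of open steps of $\gamma$ at time $t$, counting zero if $\gamma$ is not live. The open steps of $\gamma^*$ are distinct pairs and are not edges of $H^+$, so each of them creates a new edge of $H$. By Lemma~\ref{degrees},
\begin{equation}\label{budget}
\sum_{t=k}^{t_1-1}N_t=\E|E(H)|\le17h^2\lambda .
\end{equation}
A path that is live and has an open step at time $t_1$ had one at all earlier times. So this event has probability at most $17h^2\lambda/(t_1-k)$, which is $o(1)$ by \eqref{harmonic}.

We bound in two ways the probability that $S$ meets $U(\gamma)$ in the transition from $t$ to $t+1$. It is at most $10^4\delta$ by Lemma~\ref{setup}(c), because $\gamma$ and $\gamma^*$ must then meet. It is also at most $KN_t/t$, by (F1) and (F4). Use the first bound for $t\le\tau$ and the second for $t>\tau$, where $\tau=10^8h^2\lambda^4/L$. With \eqref{budget}, this gives
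\[
\E\,\ell(\gamma)\le1+2\cdot10^4\delta\tau+\frac{34Kh^2\lambda}\tau
=1+(20000+204)\,10^{-8}\frac L{\lambda^2}\le\frac{\ell_0}{10}.\qedhere
\]
\end{proof}

It remains to put these estimates together.

\begin{proof}[Proof of Theorem~\ref{main}]
Call $\gamma$ \emph{successful} if it is live at time $t_1$, its route has at most $\ell_0$ steps, all these steps are closed, and all its indices satisfy $\deg^+\le D$.

The path $\gamma$ is live at time $k$ with probability at least $9/10-o(1)$. By Lemma~\ref{length} and Markov's inequality, $\ell(\gamma)>\ell_0$ with probability at most $1/10$. When $\ell(\gamma)\le\ell_0\le L$, the path is never discarded for its number of steps. By Lemmas~\ref{gaps}, \ref{degrees} and~\ref{length}, the remaining ways to fail have probability $o(1)$. So $\gamma$ is successful with probability at least $4/5-o(1)$.

On the other hand, fix an outcome of the process. If $\gamma$ is successful, then $J$ can be reached from $I$ by a path in $H^+$ with at most $\ell_0$ edges, all of whose vertices have degree at most $D$. For a given $I$, the number of such $J$ is at most $\sum_{0\le s\le\ell_0}D^s\le2h$. The label $(I,J)$ is uniform on $[k]^2$ and independent of the process. So $\gamma$ is successful with probability at most $2h/k=o(1)$.

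This contradiction shows that $\rho(P)>\delta$ for large $h$.
\end{proof}

\section{The upper bound and the corollaries}

For a routing $P$, write $p(v)=\Pr(v\in P)$. Two independent copies of $P$ have $\sum_vp(v)^2$ common vertices on average, so
\begin{equation}\label{ell2}
\rho(P)\le\sum_vp(v)^2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{upper}]
Let $d$ be the largest integer with $2^{d+1}<\binom h2$. The de Bruijn graph has vertex set $\{0,1\}^d$, and each word is joined to the words obtained by deleting its first letter and appending a letter. It has at most $2^{d+1}$ edges, so it has no $K_h$ minor. Given independent uniform words $a$ and $b$, walk from $a$ to $b$ by appending the letters of $b$ one at a time, and let $P$ be a path from $a$ to $b$ contained in this walk. Each of the $d+1$ positions of the walk is uniformly distributed, so $p(v)\le(d+1)2^{-d}$. By \eqref{ell2}, $\rho(P)\le(d+1)^22^{-d}=O(\log^2h/h^2)$.
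\end{proof}

\begin{proof}[Proof of Corollary~\ref{congestion}]
For (a), choose $a$ and $b$ independently and uniformly among the $n$ vertices. Draw $P$ from the flow between them, taking the trivial path if $a=b$. Each of the $n$ vertices has $\con(v)\ge1$, so $p(v)\le3\con(v)/n^2$ for all $v$. Now apply \eqref{ell2} and Theorem~\ref{main}.

For (b), the vectors $p$ of the routings with endpoint law $\mu$ form a compact convex set. By the minimax theorem,
\[
\min_p\|p\|_2=\min_p\ \max_{w\ge0,\ \|w\|_2\le1}\langle w,p\rangle
=\max_{w\ge0,\ \|w\|_2\le1}\E\,d_w(a,b).
\]
The left side is bounded below by \eqref{ell2} and Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pairs}]
Put a vertex at every crossing. The resulting graph embeds in the surface, so by Euler's formula it has no $K_h$ minor for $h=\lceil4\sqrt g\rceil+4$. Choose two independent uniform vertices of $K_n$, and let $P$ be a path between them inside the edge that joins them, or the trivial path if they coincide. If $X$ pairs of independent edges cross, then $\rho(P)\le4/n+8X/n^4$. For large $g$, the term $4/n\le4/g$ is less than half of the bound in Theorem~\ref{main}.
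\end{proof}

\begin{proof}[Proof of Corollary~\ref{transitive}]
Let $P$ be a uniformly random shortest path between two independent uniform vertices. By symmetry $p$ is constant, so $p(v)\le(C\log N+1)/N$ and $\rho(P)=O(\log^2N/N)$ by \eqref{ell2}. Let $h\ge16$ be the least integer for which the graph has no $K_h$ minor. Theorem~\ref{main} gives
\[
h=\Omega\Big(\frac{\sqrt N}{\log N}\cdot\frac{\log h}{(\log\log h)^3}\Big).
\]
In particular $h=\Omega(\sqrt N/\log N)$, so $\log h\ge\frac13\log N$ for large $N$. Since also $h\le N+1$, we obtain $h=\Omega(\sqrt N/(\log\log N)^3)$. The graph has a $K_{h-1}$ minor, as required.
\end{proof}

\end{document}
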